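\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\dig}{\mathrm{dig}}
\newcommand{\two}{\mathbf 2}

\title{An Embedding Theorem for\\ Cartesian Coherent Differential Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

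\begin{document}
\maketitle

\begin{abstract}
Ehrhard and Walch showed that the Kleisli category of a model of Linear Logic with coherent differentiation is a cartesian coherent differential category, provided that one extra diagram commutes. We prove the converse: every small cartesian coherent differential category embeds fully into the Kleisli category of a model of classical Linear Logic with representable summability. The embedding identifies the two notions of multilinearity and preserves function spaces. The proof works for any countable monoid of degrees, hence also for Taylor expansion and finite differences. We also show that the extra diagram is independent of the other axioms, and that in general the model can be chosen neither additive nor with a free exponential.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Differentiation can be axiomatized categorically at two levels. One may start from a model $\cL$ of Linear Logic (LL) and differentiate the morphisms of the Kleisli category $\cL_!$ of its exponential~\cite{BCS06}. One may also start from a cartesian category of smooth maps, which leads to cartesian differential categories (CDC)~\cite{BCS09}. The Kleisli construction goes from the first level to the second, and the way back is harder. Blute, Cockett and Seely gave conditions under which a CDC is itself a Kleisli category~\cite{BCS15}. Garner and Lemay proved that every small CDC embeds fully into the Kleisli category of a model of intuitionistic differential LL~\cite{GL21}.

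These results require that any two parallel morphisms have a sum. Coherent differentiation~\cite{Ehr23} drops this requirement. A functor $S$ classifies the summable pairs, and differentiation is a distributive law $\partial:{!S}\to S!$. Ehrhard and Walch introduced its cartesian counterpart, the \emph{cartesian coherent differential categories} (CCDC), and stated that $\cL_!$ is always a CCDC~\cite{EW23}. Their proof points out that this needs one more diagram, which concerns the vertical lift. It holds in the known models, and they leave its study open. They later replaced pairs by sequences to obtain Taylor expansion~\cite{EW25}, and then, on the linear side, by families indexed by a partial monoid of degrees~\cite{EW26}. These works pass from the linear level to the cartesian one. To our knowledge no converse was known for partial sums.

We prove that the two levels match exactly.

\begin{quote}
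\emph{Up to equivalence, the small CCDCs are precisely the small full subcategories, closed under finite products and under $S$, of the Kleisli categories of the models of classical LL with coherent differentiation which satisfy the lift diagram. One can take $S=(1\with1)\multimap-$.}
\end{quote}

The full statement is Theorem~\ref{thm:main}. It applies to any countable monoid of degrees, and it covers multilinear maps and function spaces. It cannot be obtained by completing the sums and applying~\cite{GL21}, because some CCDCs admit no faithful structure preserving functor to a CDC.

The proof adjoins to the given category an infinitesimal object $\Delta$, which carries a generic scalar $t$ with $t^2=0$. The linear category consists of presheaves of partial monoids in which every element over $\Delta$ is uniquely $x+tu$ with $x,u$ \emph{summable}. The derivative is then defined by $f(x+tu)=f(x)+t\,\mathrm df(x,u)$. This is a partial form of the Kock--Lawvere axiom~\cite{Koc06}. The use of presheaves follows~\cite{GL21} and Garner's embedding theorem for tangent categories~\cite{Gar18}. Modules with partial sums were used as models of LL by Tsukada and Asada~\cite{TA22}. The final passage to classical LL is the standard self-dualization of~\cite{Bar91,HS03}.

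The last section examines how far the theorem can be strengthened. The lift diagram does not follow from the axioms of~\cite{Ehr23}, so it is a necessary hypothesis in the Kleisli theorem of~\cite{EW23}. One might also hope for a free exponential, since differentiation then needs no additional structure~\cite{Ehr23}. We show that this is impossible in general.

\section{Summability and differentiation}

This section fixes the definitions and states the main theorem. As in~\cite{EW25,EW26}, we take the sums as primitive.

\subsection{Partial sums and substitutions}

Fix a finite or countable set $\Lambda$ of \emph{degrees}, with at least two elements. It carries a commutative partial addition with neutral element $0$. We assume that if one of $(d+d')+d''$ and $d+(d'+d'')$ is defined, then so is the other and they are equal.

The setting of~\cite{EW23} is $\Lambda=\two=\{0,1\}$ with $1+1$ undefined. Taylor expansion corresponds to $\Lambda=\mathbb N$, and finite differences to $\{0,1\}$ with $1+1=1$. An \emph{index set} is a finite set if $\Lambda$ is finite, and an at most countable set otherwise.

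\begin{definition}
A \emph{partial monoid} is a set with a partially defined sum of families indexed by index sets, subject to three conditions.
\begin{itemize}
\item The empty family is summable. Its sum is written $0$.
\item A family with one member $x$ is summable, with sum $x$.
\item Let $q:J\to K$ be a map of index sets. Then $(x_j)_{j\in J}$ is summable if and only if each $(x_j)_{q(j)=k}$ is summable and $(\sum_{q(j)=k}x_j)_{k\in K}$ is summable. In that case the two totals agree.
\end{itemize}
A map is \emph{additive} if it preserves summable families and their sums.
\end{definition}

In particular, subfamilies of summable families are summable, and zeros can be inserted freely. An isomorphism of partial monoids is an additive bijection which reflects summability.

Let $S_JM$ be the set of summable $J$-indexed families in $M$. It is a partial monoid: a family of families is summable when the double family is, and its sum is taken componentwise. We have $S_JS_KM\cong S_{J\times K}M$. We write $S$ for $S_\Lambda$.

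Let $R_n$ consist of $0$ and of the monomials $t^a$ for $a\in\Lambda^n$. We set $t^at^{a'}=t^{a+a'}$ when all coordinates of $a+a'$ are defined, and $t^at^{a'}=0$ otherwise. This is a commutative monoid with zero, and $R_{m+n}$ is the coproduct of $R_m$ and $R_n$ among such monoids. As a pointed set it is their smash product, and we write $\alpha\wedge\beta$ for the smash product of maps which preserve $0$.

\begin{definition}
A \emph{substitution} is a map $R_m\to R_n$ which preserves products, $1$ and $0$.
\end{definition}

The basic substitutions are the unique one $\iota:R_0\to R_1$, and
\[
\theta(t^{(d,e)})=t^dt^e,\qquad \mathsf c(t^{(d,e)})=t^{(e,d)},\qquad \mathsf l(t^d)=t^{(d,d)} .
\]
The map $\pi_0:R_1\to R_0$ which sends $t^0$ to $1$ and everything else to $0$ is a substitution when $d+e=0$ implies $d=0$. The map $\sigma$ which sends every $t^d$ to $1$ is a substitution when the addition of $\Lambda$ is total.

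\subsection{Differentiation in a cartesian category}

\begin{definition}
A \emph{summability structure} on a category $\cC$ consists of a partial monoid structure on each hom-set, for which precomposition is additive, and of objects $DX$ with morphisms $\pi_d:DX\to X$ for $d\in\Lambda$, such that
\begin{equation}\label{eq:witness}
\cC(U,DX)\longrightarrow S\,\cC(U,X),\qquad f\longmapsto(\pi_d\circ f)_d
\end{equation}
is an isomorphism of partial monoids for all $U$ and $X$. A morphism is \emph{additive} if postcomposition with it is additive.
\end{definition}

For $a\in\Lambda^n$ let $\pi_a=\pi_{a_n}\circ\dots\circ\pi_{a_1}:D^nX\to X$. Iterating~\eqref{eq:witness} gives $\cC(U,D^nX)\cong S_{\Lambda^n}\cC(U,X)$. We call $\pi_a\circ f$ the \emph{components} of $f$. Any map $\alpha:R_m\to R_n$ which preserves $0$ therefore defines a morphism $[\alpha]:D^mX\to D^nX$ by
\[
\pi_{a'}\circ[\alpha]=\sum_{\alpha(t^a)=t^{a'}}\pi_a ,
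\]
and $[\beta\circ\alpha]=[\beta]\circ[\alpha]$. When $D$ is a functor, we call a substitution $\alpha$ \emph{natural} if $[\alpha]$ is a natural transformation. We call $h$ \emph{linear} if it is additive and $\pi_d\circ Dh=h\circ\pi_d$ for all $d$.

\begin{definition}
A \emph{$\Lambda$-category} is a category with finite products $(\with,\top)$, a summability structure, and an extension of $D$ to a functor, such that:
\begin{description}
\item[(D-sum)] $D$ is additive on hom-sets, and the bijection $\cC(U,X\with Y)\cong\cC(U,X)\times\cC(U,Y)$ is an isomorphism of partial monoids;
\item[(D-proj)] the $\pi_d$ and the product projections $\pr_i$ are linear;
\item[(D-nat)] $\iota$, $\theta$ and $\mathsf c$ are natural.
\end{description}
\end{definition}

\begin{remark}
The CCDCs of~\cite{EW23} are exactly the $\two$-categories in which $\pi_0$ and $\mathsf l$ are natural. Indeed, a left summability structure makes the hom-sets partial monoids \cite[\S1]{EW23}. The map~\eqref{eq:witness} is then bijective by definition, additive because $\pi_0$, $\pi_1$ and $\pi_0+\pi_1$ are, and it reflects summability by (D-witness). Conversely these axioms follow from~\eqref{eq:witness}. In the presence of (Dproj-lin) and (D-chain), the axiom (Dsum-lin) says that $D$ is additive on hom-sets \cite[\S3]{EW23}. The remaining axioms are the same on both sides. For $\Lambda=\mathbb N$ one recovers in the same way the cartesian setting of~\cite{EW25}, where the naturality of $\sigma$ expresses analyticity.
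\end{remark}

\begin{lemma}\label{lem:calculus}
In a $\Lambda$-category the following hold.
\begin{enumerate}
\item If $h$ is linear then $\pi_a\circ D^kh=h\circ\pi_a$ for all $a\in\Lambda^k$.
\item Every $[\alpha]$ is linear, $D^k[\alpha]=[\id_{R_k}\wedge\alpha]$ and $[\alpha]_{D^kX}=[\alpha\wedge\id_{R_k}]_X$.
\item $D$ preserves finite products.
\item Natural substitutions are closed under composition, $\wedge$ and copairing. They include the units $u_n:R_0\to R_n$, the coproduct injections, and the codiagonals $\nabla_n:R_{2n}\to R_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Linear morphisms are closed under composition, and under sums by (D-sum). Suppose that $g:X\to DY$ has linear components. Then $g$ is additive by~\eqref{eq:witness}, and
\[
\pi_e\circ\pi_d\circ Dg=\pi_d\circ D\pi_e\circ Dg=\pi_d\circ D(\pi_e\circ g)=\pi_e\circ g\circ\pi_d ,
\]
so $g$ is linear. It follows that $[\alpha]$ is linear, and that $Dh$ is linear when $h$ is. This gives~(1) by induction. The formulas of~(2) follow by comparing components.

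Under~\eqref{eq:witness}, the morphism $\langle D\pr_0,D\pr_1\rangle$ induces the bijection
\[
S(\cC(U,X)\times\cC(U,Y))\cong S\cC(U,X)\times S\cC(U,Y),
\]
and $\cC(U,D\top)$ is a singleton. This proves~(3).

By~(2), $[\alpha\wedge\beta]$ is the horizontal composite of $[\alpha]$ and $[\beta]$. Units and injections are built from $\iota$, permutations from $\mathsf c$, and $\nabla_n$ from $\theta$ and a permutation. Finally the copairing of $\alpha$ and $\beta$ is $\nabla_n\circ(\alpha\wedge\beta)$.
\end{proof}

Let $\psi_i:X_0\with\cdots\with DX_i\with\cdots\with X_n\to D(X_0\with\cdots\with X_n)$ be the strength. Its $d$-th component has $i$-th coordinate $\pi_d\circ\pr_i$. For $j\ne i$ its $j$-th coordinate is $\pr_j$ if $d=0$, and $0$ otherwise.

\begin{definition}
A morphism $f:X_0\with\cdots\with X_n\to Z$ is \emph{linear in its $i$-th argument} if $h\mapsto f\circ\langle g_0,\dots,h,\dots,g_n\rangle$ is additive for all $g_j$, and if
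\begin{equation}\label{eq:partial}
\pi_d\circ Df\circ\psi_i=f\circ(\id\with\cdots\with\pi_d\with\cdots\with\id)\qquad\text{for all }d.
\end{equation}
An exponential object $A\Rightarrow X$ is \emph{compatible} if $\ev$ is linear in its first argument and uncurrying $\cC(U,A\Rightarrow X)\to\cC(U\with A,X)$ is an isomorphism of partial monoids for all $U$.
\end{definition}

\begin{definition}
A functor $G$ between $\Lambda$-categories is \emph{structure preserving} if it is additive on hom-sets, preserves finite products, and the morphisms $\varphi_X:GDX\to DGX$ with components $G\pi_d$ form a natural isomorphism. It is an \emph{embedding} if it is also full and faithful.
\end{definition}

\begin{lemma}\label{lem:reflect}
An embedding $G$ preserves and reflects linearity in each argument. A substitution which is natural in the target of $G$ is natural in its source.
\end{lemma}

\begin{proof}
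By inserting zeros, additivity reduces to the empty family and to $\Lambda$-indexed families (through binary sums, when $\Lambda$ is finite). By~\eqref{eq:witness} the latter reduce to the family $(\pi_d)_d$. So linearity in an argument asserts that certain morphisms, built from $f$ and the structure, are equal or form a summable $\Lambda$-indexed family. Both kinds of assertion are preserved by $G$. Equality is reflected by faithfulness. Summability is reflected because a morphism $GU\to DGX\cong GDX$ comes from the source, by fullness.

In particular $G\pi_d$ is linear, hence so is $\varphi$. The iterated isomorphism $\varphi^n:GD^n\to D^nG$ thus has components $G\pi_a$, and $\varphi^n\circ G[\alpha]=[\alpha]\circ\varphi^m$. The last claim follows by faithfulness.
\end{proof}

\subsection{Models of LL and the main theorem}

We use Seely categories in the sense of~\cite{Mel09}. They are symmetric monoidal closed, have finite products, and carry a comonad $(!,\der,\dig)$ with isomorphisms $\mathsf m_0:1\to{!\top}$ and $\mathsf m:{!M}\otimes{!N}\to{!(M\with N)}$.

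Consider a Seely category $\cL$ with a summability structure, written $(S,\pi_d)$. Assume that composition and $\otimes$ are additive in each argument, and that sums of morphisms into a product are computed componentwise. Then $\pi_d\,Sh=h\,\pi_d$ makes $S$ a functor. We define $\mu:SM\otimes SN\to S(M\otimes N)$ by $\pi_d\,\mu=\sum_{d'+d''=d}\pi_{d'}\otimes\pi_{d''}$.

\begin{definition}
A \emph{$\Lambda$-model} is such a category with a natural transformation $\partial:{!S}\to S!$ which satisfies:
\begin{description}
\item[($\partial$-chain)] $S\der\ \partial=\der$ and $S\dig\ \partial=\partial\ {!\partial}\ \dig$;
\item[($\partial$-$\with$)] $S\mathsf m_0^{-1}\,\partial=[\iota]\,\mathsf m_0^{-1}\,{!0}$ and $S\mathsf m^{-1}\,\partial=\mu\,(\partial\otimes\partial)\,\mathsf m^{-1}\,{!\langle S\pr_0,S\pr_1\rangle}$;
\item[($\partial$-$\alpha$)] $[\alpha]\,\partial^m=\partial^n\,{![\alpha]}$, for $\alpha:R_m\to R_n$ among $\iota,\theta,\mathsf c$.
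\end{description}
Here $\partial^n:{!S^n}\to S^n!$ is the iterate of $\partial$. The model is \emph{classical} if it is $*$-autonomous.

The model is \emph{representable} if the product $I$ of $\Lambda$ copies of $1$ exists and $S=I\multimap-$, with $\pi_d$ induced by the $d$-th injection $e_d:1\to I$ and $\sum_d\pi_d$ induced by the diagonal.
\end{definition}

We recall the following facts from~\cite{PW02} and \cite[\S5.1]{EW23}. Natural transformations $\partial$ satisfying ($\partial$-chain) correspond bijectively to functors $D$ on $\cL_!$ which extend $S$. The correspondence is given by $Df=Sf\,\partial$ and $\partial=D(\id_{!M})$. Moreover, for any substitution $\alpha$, the equation ($\partial$-$\alpha$) holds if and only if $[\alpha]$ is natural for $D$.

Since $S$ is additive on hom-sets and the morphisms of $\cL$ become linear in $\cL_!$, the Kleisli category of a $\Lambda$-model is a $\Lambda$-category. For $\Lambda=\two$, the axioms of~\cite{Ehr23} are the ones above together with ($\partial$-$\pi_0$). The extra diagram of~\cite{EW23} is ($\partial$-$\mathsf l$).

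\begin{theorem}\label{thm:main}
For every small $\Lambda$-category $\cC$ there are a classical representable $\Lambda$-model $\cK$, which is complete and cocomplete, and an embedding $Y:\cC\to\cK_!$ with the following properties.
\begin{enumerate}
\item A substitution $\alpha$ is natural in $\cC$ if and only if \textup{($\partial$-$\alpha$)} holds in $\cK$.
\item The map $h\mapsto h\,(\der\otimes\cdots\otimes\der)\,\mathsf m^{-1}$ is a bijection from $\cK(YX_0\otimes\cdots\otimes YX_n,YZ)$ onto the set of all $Yf$ such that $f:X_0\with\cdots\with X_n\to Z$ is linear in each argument.
\item For every compatible exponential of $\cC$, the transpose of $Y\ev$ is an isomorphism $Y(A\Rightarrow X)\cong{!YA}\multimap YX$ of $\cK$.
\item If all families of morphisms of $\cC$ are summable, then $\cK$ can be chosen with the same property.
\end{enumerate}
\end{theorem}

The characterization of CCDCs stated in the introduction follows by taking $\Lambda=\two$ and applying~(1) to $\pi_0$ and $\mathsf l$. A large $\cC$ can be treated in a larger universe. Item~(2) provides, in $\cK$, the converse of the observation of \cite[\S5.1]{EW23} that multilinearity in the sense of LL implies multilinearity in the sense of CCDCs.

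The next three sections prove the theorem. We fix a small $\Lambda$-category $\cC$.

\section{Infinitesimal stages}

We first enlarge $\cC$ by an object $\Delta$ such that a morphism $U\times\Delta^n\to X$ is a morphism $U\to D^nX$ of $\cC$.

By Lemma~\ref{lem:calculus}, $(D^n,[u_n],[\nabla_n])$ is a monad, whose laws are the images of the monoid laws of $R_n$. A natural substitution $\alpha:R_m\to R_n$ satisfies $\alpha u_m=u_n$ and $\alpha\nabla_m=\nabla_n(\alpha\wedge\alpha)$. Hence $[\alpha]$ is a morphism of monads. So $\alpha_*g=[\alpha]\circ g$ defines a functor from the Kleisli category of $D^m$ to that of $D^n$, and $(\alpha\beta)_*=\alpha_*\beta_*$. We write $\bullet$ for Kleisli composition.

\begin{definition}
The category $\cB$ of \emph{stages} has as objects the pairs $(U,n)$ with $U$ an object of $\cC$ and $n\in\mathbb N$. A morphism $(U,n)\to(V,m)$ is a pair $(f,\alpha)$, where $f\in\cC(U,D^nV)$ and $\alpha:R_m\to R_n$ is a natural substitution. The identities are $([u_n],\id)$, and
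\[
(g,\beta)\circ(f,\alpha)=(\alpha_*g\bullet f,\ \alpha\beta).
\]
\end{definition}

The category laws follow from the functoriality of $\alpha_*$. Explicitly,
\begin{equation}\label{eq:comp}
\alpha_*g\bullet f=[\nabla_n(\id\wedge\alpha)]\circ D^ng\circ f .
\end{equation}

\begin{proposition}\label{prop:stages}
The category $\cB$ has finite products, with $(U,n)\times(V,m)=(U\with V,n+m)$ and terminal object $(\top,0)$. The functor $X\mapsto(X,0)$ is full and faithful and preserves finite products.
\end{proposition}

\begin{proof}
The projections are $([u_{n+m}]\circ\pr_i,\mathrm{in}_i)$, where the $\mathrm{in}_i$ are the coproduct injections. Composing them with $(f,\gamma):(Z,k)\to(U\with V,n+m)$ gives $(D^k\pr_i\circ f,\gamma\,\mathrm{in}_i)$. This correspondence is bijective by items~(3) and~(4) of Lemma~\ref{lem:calculus}. The other claims hold because $D^k\top$ is terminal and $u_k$ is the only substitution $R_0\to R_k$.
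\end{proof}

Let $\Delta=(\top,1)$. We identify $(U,n)\times\Delta$ with $(U,n+1)$. Let $\cE$ be the category of presheaves of sets on $\cB$. We write $\gamma^*$ for restriction along $\gamma$, and we leave implicit the restrictions along product projections.

Setting $R(U,n)=R_n$ and $(f,\alpha)^*=\alpha$ defines a presheaf $R$ of commutative monoids with zero. Its elements are called \emph{scalars}. We shall use three immediate facts.
\begin{description}
\item[(R1)] A nonzero element of $R(b\times\Delta)$ is uniquely a product $rt^d$ with $0\ne r\in R(b)$ and $t^d\in R(\Delta)$.
\item[(R2)] A nonzero element of $R(b)$ is a product of elements $\delta^*t^d$ with $\delta:b\to\Delta$.
\item[(R3)] A natural substitution $\alpha:R_m\to R_n$ gives a morphism $\Delta^n\to\Delta^m$ along which $t^a$ restricts to $\alpha(t^a)$.
\end{description}

\section{A model of LL made of modules}\label{sec:modules}

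\subsection{Modules}

\begin{definition}
A \emph{module} is a presheaf $M$ on $\cB$ in which each $M(b)$ is a partial monoid on which the monoid $R(b)$ acts by additive maps, with $0x=0$. The restrictions are required to be additive and to satisfy $\gamma^*(rx)=(\gamma^*r)(\gamma^*x)$. Two further axioms are imposed.
\begin{description}
\item[(M-scal)] If $(x_j)_j$ is summable in $M(b)$, then so is $(r_jx_j)_j$ for all $r_j\in R(b)$.
\item[(M-KL)] The following map is an isomorphism of partial monoids:
\[
\kappa:S(M(b))\to M(b\times\Delta),\qquad \kappa\big((x_d)_d\big)=\sum_d t^dx_d .
\]
\end{description}
A morphism of modules is a natural map which is additive and commutes with scalars. We write $\cL$ for the category of modules and $|M|\in\cE$ for the underlying presheaf.
\end{definition}

The map $\kappa$ is well defined and additive by (M-scal). It is natural in $b$ and commutes with morphisms of modules.

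\begin{lemma}\label{lem:presentable}
The category $\cL$ is complete and cocomplete, and modules can be presented by generators and relations. In particular $|{-}|$ has a left adjoint $F$, with unit $\eta$.
\end{lemma}

\begin{proof}
View a module as a structure with one sort for each stage, unary operations for restrictions and scalars, and a relation ``$\sum_{j\in J}x_j=y$'' for each index set $J\subseteq\mathbb N$. The homomorphisms are the morphisms of modules. Every axiom has the form $\forall\vec x\,(\Phi\Rightarrow\exists!\vec y\ \Psi)$, where $\Phi$ and $\Psi$ are countable conjunctions of atomic formulas.

The models of such a \emph{limit theory} form a locally presentable category \cite[Thm.~5.30]{AR94}, which is therefore complete and cocomplete. This remains true after adding a set of constants and of atomic axioms. The initial model of the enlarged theory is the module presented by these generators and relations.
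\end{proof}

\begin{lemma}\label{lem:constructions}
Let $M,N$ be modules, $J$ an index set and $b$ a stage.
\begin{enumerate}
\item $R$ is a module, in which a family is summable when it has at most one nonzero member.
\item Products of modules, $S_JN$, and the shift $N^b=N(b\times-)$ are modules, with the pointwise structure.
\item Pointwise sums make $\cL(M,N)$ a partial monoid, and $\cL(M,S_JN)\cong S_J\cL(M,N)$ as partial monoids.
\item The formula $(M\multimap N)(b)=\cL(M,N^b)$ defines a module, where $r\in R(b)$ acts by multiplication in $N^b$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(1), the axiom (M-KL) is (R1), and the rest is clear. For~(2), (M-KL) is inherited because $S$ commutes with products and with $S_J$, and because $N^b(b'\times\Delta)=N(b\times b'\times\Delta)$.

For~(3), let $(h_j)_j$ be pointwise summable and let $(x_k)_k$ be summable in $M(b)$. The family $(h_j(\sum_kx_k))_j=(\sum_kh_jx_k)_j$ is summable, so the double family $(h_jx_k)_{j,k}$ is summable. Hence $x\mapsto(h_jx)_j$ is a morphism $M\to S_JN$. Its composite with the sum $S_JN\to N$ is the pointwise sum, which is thus a morphism. Every morphism $M\to S_JN$ arises in this way, and on both sides summability means pointwise summability of the double family.

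For~(4), all axioms except (M-KL) hold pointwise. The map $\kappa$ of $N$ is an isomorphism of modules $S(N^b)\cong N^{b\times\Delta}$. The map $\kappa$ of $M\multimap N$ is the composite
\[
S\cL(M,N^b)\cong\cL(M,S(N^b))\cong\cL(M,N^{b\times\Delta}).\qedhere
\]
\end{proof}

\subsection{The Seely structure}

A natural map of several arguments is \emph{pointwise linear} in one of them if, at each stage and for fixed values of the others, it is additive and commutes with scalars. It is \emph{multilinear} if this holds in every argument.

\begin{proposition}\label{prop:seely}
The category $\cL$ is a Seely category with unit $R$, internal hom $\multimap$ and exponential $!M=F|M|$. Morphisms out of a tensor product are the multilinear maps, and
\[
\mathsf m^{-1}\eta(x,y)=\eta(x)\otimes\eta(y),\qquad \mathsf m_0^{-1}\eta(*)=1 .
\]
Composition, $\otimes$ and $\multimap$ are additive in each argument. The Kleisli category is given by $\cL_!(M,N)=\cE(|M|,|N|)$, with the composition of $\cE$ and pointwise sums.
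\end{proposition}

\begin{proof}
Let $A$ be a presheaf. By the cartesian closure of $\cE$, a natural map $f:A\times|M|\to|N|$ corresponds to a natural family of maps $h(a):|M|\to|N^b|$ for $a\in A(b)$. In one direction, $h(a)(y)=f(a,y)\in N(b\times b')$ for $y\in M(b')$. In the other, $f(a,y)$ is the restriction of $h(a)(y)\in N(b\times b)$ along the diagonal.

These formulas show that $f$ is pointwise linear in $y$ if and only if $h$ takes its values in $M\multimap N$. When $A$ is a product of modules, they also preserve pointwise linearity in each remaining argument. So multilinear maps can be curried.

Let $M\otimes N$ be presented by generators $x\otimes y$, for $x\in M(b)$ and $y\in N(b)$, and by the relations which say that $(x,y)\mapsto x\otimes y$ is natural and bilinear. It represents bilinear maps. By currying the other arguments, multilinear maps on $M,N,M_1,\dots,M_k$ correspond to multilinear maps on $M\otimes N,M_1,\dots,M_k$.

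Likewise $R$ represents maps with no argument, that is, elements at the terminal stage. Such an element $x$ gives the morphism $r\mapsto rx$. Consequently every bracketed tensor product represents multilinear maps. This provides the associativity, unit and symmetry isomorphisms, whose coherence is checked on pure tensors. Currying gives the closed structure.

For presheaves $A,A'$ we have $|FA'\multimap N|(b)=\cE(A',|N^b|)$, so that $|FA'\multimap N|=|N|^{A'}$. Therefore
\[
\cL(FA\otimes FA',N)\cong\cE(A,|N|^{A'})\cong\cE(A\times A',|N|).
\]
Thus $(a,a')\mapsto\eta(a)\otimes\eta(a')$ exhibits $FA\otimes FA'$ as the free module on $A\times A'$. Also $R$ is free on the terminal presheaf. So $F\dashv|{-}|$ is a symmetric monoidal adjunction between a cartesian category and a symmetric monoidal closed category with finite products. Such an adjunction makes $\cL$ a Seely category, with the stated Seely isomorphisms and Kleisli category~\cite{Ben95,Mel09}.

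Finally, apply the universal properties of $F$ and $\otimes$ with target $S_JN$, and use Lemma~\ref{lem:constructions}(3). This shows that they are isomorphisms for the pointwise sums, and so is currying. Hence $\otimes$ is additive in each argument and sums in $\cL_!$ are pointwise. Composition and $\multimap$ are additive because sums in $\cL$ are pointwise.
\end{proof}

\begin{proposition}\label{prop:representable}
The pointwise functor $S$ is a representable summability structure on $\cL$.
\end{proposition}

\begin{proof}
It is a summability structure by Lemma~\ref{lem:constructions}(3). Let $I=R^\Lambda$. Sums in $I$ are componentwise, so $\sum_de_d$ is the diagonal and $\sum_de_d\,\pr_d=\id_I$. Hence $h\mapsto(h\,e_d)_d$ is an additive map $\cL(I,N)\to S\cL(R,N)$.

Let $(h_j)_j$ be summable in $\cL(R,N)$ and choose any degrees $d_j$. The value of $h_j\,\pr_{d_j}$ at $(r_d)_d$ is $r_{d_j}h_j(1)$. So the family $(h_j\,\pr_{d_j})_j$ is summable, by (M-scal). It follows that $(h_d)_d\mapsto\sum_dh_d\,\pr_d$ is well defined and additive. It is inverse to the previous map.

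Applying this to $N^b$ gives $(I\multimap N)(b)\cong S(N(b))$. This isomorphism is natural in $b$ and commutes with scalars. It identifies $e_d\multimap N$ with $\pi_d$, and precomposition by the diagonal with the sum.
\end{proof}

\subsection{The differential structure}

For a natural map $f:|M|\to|N|$, the axiom (M-KL) allows us to define a natural map $Df:|SM|\to|SN|$ by
\begin{equation}\label{eq:D}
\kappa(Df(x))=f(\kappa x).
\end{equation}

\begin{proposition}\label{prop:model}
This makes $\cL$ a representable $\Lambda$-model. It satisfies \textup{($\partial$-$\alpha$)} for every substitution $\alpha$ which is natural in $\cC$.
\end{proposition}

\begin{proof}
By~\eqref{eq:D}, $D$ is a functor on $\cL_!$. It extends $S$, because morphisms of modules commute with $\kappa$. It therefore comes from a natural transformation $\partial$ which satisfies ($\partial$-chain). The equation $\partial=D(\id_{!M})$ reads
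\begin{equation}\label{eq:eta}
\kappa(\partial\,\eta(x))=\eta(\kappa x)\qquad\text{for }x\in SM(b).
\end{equation}

Define $\kappa^n:S^nM(b)\to M(b\times\Delta^n)$ by $\kappa^n(x)=\sum_at^ax_a$. Then $\kappa^{n+1}$ is the map $\kappa$ of $S^nM$ followed by $\kappa^n$. By induction, $\kappa^n$ is an isomorphism and $\kappa^n\circ D^nf=f\circ\kappa^n$.

Let $\alpha:R_m\to R_n$ be natural in $\cC$, and let $\gamma:b\times\Delta^n\to b\times\Delta^m$ be given by (R3). Then
\[
\gamma^*\kappa^m(x)=\sum_a\alpha(t^a)x_a=\kappa^n([\alpha]x).
\]
Since $f$ commutes with $\gamma^*$, we obtain $[\alpha]\circ D^mf=D^nf\circ[\alpha]$. This is ($\partial$-$\alpha$). It applies in particular to $\iota$, $\theta$ and $\mathsf c$.

It remains to check ($\partial$-$\with$). It is enough to do so on the generators $\eta(z)$ and after applying $\kappa$. Let $z=((x_d,y_d))_d$, and put $x=(x_d)_d$ and $y=(y_d)_d$. By~\eqref{eq:eta}, the left side of the binary equation gives
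\[
\mathsf m^{-1}\eta(\kappa x,\kappa y)=\eta(\kappa x)\otimes\eta(\kappa y).
\]
The right side gives $\kappa\mu(\partial\eta(x)\otimes\partial\eta(y))$. By bilinearity,
\[
\kappa\mu(v\otimes w)=\sum_{d',d''}t^{d'}t^{d''}\,v_{d'}\otimes w_{d''}=\kappa v\otimes\kappa w ,
\]
so the two sides agree by~\eqref{eq:eta}. Both sides of the nullary equation give the generator $1$ of the unit.
\end{proof}

\begin{proposition}\label{prop:linear}
A morphism $f\in\cL_!(M_0\with\cdots\with M_n,N)$ is linear in its $i$-th argument if and only if it is pointwise linear in that argument.
\end{proposition}

\begin{proof}
Pointwise additivity implies additivity. For the converse, apply additivity to the projections out of $M_0\with\cdots\with S_JM_i\with\cdots\with M_n$. Assume then that $f$ is additive in its $i$-th argument. We have $\kappa\psi_i(x_0,\dots,z,\dots,x_n)=(x_0,\dots,\kappa z,\dots,x_n)$. So~\eqref{eq:partial} says that
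\[
f\Big(x_0,\dots,\sum_dt^dz_d,\dots,x_n\Big)=\sum_dt^df(x_0,\dots,z_d,\dots,x_n)
\]
at stage $b\times\Delta$, whenever the $x_j$ and $z$ are at stage $b$. This holds if $f$ is pointwise linear in that argument.

Conversely, take $z$ concentrated in one degree $d$, and restrict along $\langle\id,\delta\rangle:b\to b\times\Delta$. This shows that $f$ commutes with the scalar $\delta^*t^d$ in its $i$-th argument. By (R2) it commutes with all nonzero scalars, and it commutes with $0$ by additivity.
\end{proof}

\section{The embedding}\label{sec:embedding}

\subsection{Representable modules}

Let $YX$ be the presheaf represented by $(X,0)$, so that $YX(U,n)=\cC(U,D^nX)$. We equip this set with the sums of $\cC$. A scalar $r\in R_n$ acts by $rg=[m_r]\circ g$, where $m_r:R_n\to R_n$ is multiplication by $r$.

\begin{proposition}
$YX$ is a module.
\end{proposition}

\begin{proof}
The restriction of $g$ along $(f,\alpha)$ is given by~\eqref{eq:comp}. It is additive in $g$, because $D^n$, precomposition, and postcomposition by a linear morphism are all additive. The maps $[m_r]$ define an action by additive maps, with $[m_0]=0$. This action is compatible with restriction, since $D^n[m_r]=[\id\wedge m_r]$ and
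\[
\nabla_n(\id\wedge\alpha)(\id\wedge m_r)=m_{\alpha(r)}\nabla_n(\id\wedge\alpha).
\]

Let $(g_j)_j$ be summable. Then the double family $(\pi_a\circ g_j)_{a,j}$ is summable. The components of the morphisms $r_jg_j$ are sums of pairwise disjoint subfamilies of it, so they form a summable family. This proves (M-scal).

The projection $(U,n+1)\to(U,n)$ is $([u_{n+1}],\id\wedge\iota)$. By~\eqref{eq:comp} and the naturality of $u_{n+1}$, it restricts $g$ to $[\id\wedge\iota]\circ g$. Hence
\begin{equation}\label{eq:kappaY}
\pi_{(a,d)}\circ\kappa\big((g_e)_e\big)=\pi_a\circ g_d .
\end{equation}
So $\kappa$ is the composite of the isomorphisms $S\cC(U,D^nX)\cong S_{\Lambda^n\times\Lambda}\cC(U,X)\cong\cC(U,D^{n+1}X)$. This proves (M-KL).
\end{proof}

\begin{proposition}\label{prop:embedding}
The functor $Y:\cC\to\cL_!$ is an embedding.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:stages} and the Yoneda lemma, $Y$ is full and faithful and preserves finite products. At stage $(U,n)$ we have $Yh(g)=D^nh\circ g$, so $Y$ is additive on hom-sets.

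The comparison $\varphi_X$ sends $g\in\cC(U,D^nDX)$ to $(D^n\pi_d\circ g)_d$. We have $\pi_a\circ D^n\pi_d=\pi_{(a,d)}$ by Lemma~\ref{lem:calculus}(1). So~\eqref{eq:kappaY} shows that $\kappa\circ\varphi_X$ is the identity of $\cC(U,D^{n+1}X)$. Hence $\varphi_X$ is invertible. It is natural in $X$ because, for $h:X\to X'$,
\[
\kappa\big(D(Yh)(\varphi_Xg)\big)=Yh(\kappa\varphi_Xg)=D^{n+1}h\circ g=\kappa\big(\varphi_{X'}(Y(Dh)(g))\big).\qedhere
\]
\end{proof}

\subsection{Multilinear maps and function spaces}

\begin{proposition}\label{prop:intuitionistic}
Items \textup{(1)--(4)} of Theorem~\ref{thm:main} hold with $\cL$ in place of $\cK$.
\end{proposition}

\begin{proof}
(1) follows from Proposition~\ref{prop:model} and Lemma~\ref{lem:reflect}.

(2) The map in question sends $h$ to $(x_0,\dots,x_n)\mapsto h(x_0\otimes\cdots\otimes x_n)$. By Proposition~\ref{prop:seely}, it is a bijection onto the multilinear maps. By Proposition~\ref{prop:linear} and Lemma~\ref{lem:reflect}, these are the $Yf$ with $f$ linear in each argument.

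(3) The presheaf $|YA|$ is represented by $(A,0)$. Hence $({!YA}\multimap YX)(b)\cong YX(b\times(A,0))$, as partial monoids with an action of $R(b)$. Under this identification, the transpose $\chi$ of $Y\ev$ is $g\mapsto Y\ev(g,\id_A)$. It is a morphism of modules, because $Y\ev$ is pointwise linear in its first argument.

At stage $(U,0)$ the map $\chi$ is uncurrying, which is an isomorphism of partial monoids by assumption. Now $\chi$ commutes with $\kappa^n$, and $(U,n)=(U,0)\times\Delta^n$. So $\chi$ is an isomorphism at every stage.

(4) Replace $\cL$ by its full subcategory of modules in which all families are summable. This subcategory is again defined by a limit theory. It contains the $YX$ and is closed under products, $S_J$, shifts and $\multimap$. The only change in the preceding proofs is that the unit is now the free module on the terminal presheaf, instead of $R$. Beyond this universal property, the description of the unit was used only to prove that a family is summable in Proposition~\ref{prop:representable}. That step is now automatic.
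\end{proof}

\subsection{From intuitionistic to classical LL}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cK=\cL\times\cL^{\mathrm{op}}$, which is complete and cocomplete. It is the Chu category of $\cL$ over its terminal object~\cite{Bar91,HS03}. So it is $*$-autonomous, with unit $(1,\top)$, duality $(M,M')^\perp=(M',M)$ and tensor product
\[
(M,M')\otimes(N,N')=\big(M\otimes N,\ (M\multimap N')\with(N\multimap M')\big).
\]
Let $P:\cK\to\cL$ be the first projection, and let $HM=(M,\top)$. The module $\top$ is a zero object. It follows that $H$ is full, faithful, strong monoidal and left adjoint to $P$, and that it preserves products. Moreover
\[
HM\multimap(N,N')\cong(M\multimap N,\ M\otimes N'),
\]
so $H$ also preserves $\multimap$. Composing $H\dashv P$ with $F\dashv|{-}|$ makes $\cK$ a Seely category with exponential $H\,!\,P$. The functors $H$ and $P$ induce an equivalence $\cL_!\simeq\cK_!$.

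Give the hom-sets of $\cK$ the product partial monoid structure. Composition and $\otimes$ are additive in each argument, by Proposition~\ref{prop:seely}. Sums into a product of $\cK$ are componentwise. For the second coordinate, this says that sums of morphisms out of a coproduct of $\cL$ are componentwise, which follows from Lemma~\ref{lem:constructions}(3).

The product of $\Lambda$ copies of the unit of $\cK$ is $HI$, and $HI\multimap(N,N')\cong(SN,I\otimes N')$. We have $\cL(I\otimes N',M')\cong S\cL(N',M')$ as partial monoids. So $HI\multimap-$ is a representable summability structure on $\cK$.

Define the differential structure of $\cK$ at $(N,N')$ as $H\partial_N$. Its naturality, and each of ($\partial$-chain), ($\partial$-$\with$) and ($\partial$-$\alpha$), is an equation between morphisms whose domain lies in the image of $H$. Since $H\dashv P$, such an equation holds if and only if its image under $P$ does. That image is the same equation in $\cL$, because $P$ preserves $\otimes$, $\with$, $S$, $!$ and sums.

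So $\cK$ is a classical representable $\Lambda$-model, and $H:\cL_!\to\cK_!$ is an embedding. We take $HY$ as the required embedding. Items (1)--(4) transfer from Proposition~\ref{prop:intuitionistic}, because $H$ is full and faithful and preserves $\otimes$, $\with$, $\multimap$ and $!$.
\end{proof}

\section{Limits of the theorem}

In this section $\Lambda=\two$. We write $\mathrm df=\pi_1\circ Df$, and we write morphisms into $DX$ as pairs.

\subsection{The lift diagram is independent}

\begin{theorem}
There is a classical representable model which satisfies all the axioms of coherent differentiation of~\cite{Ehr23}, but not \textup{($\partial$-$\mathsf l$)}. Its Kleisli category, with the induced structure, is not a CCDC.
\end{theorem}

\begin{proof}
Let $\cC$ have the spaces $\mathbb C^n$ as objects and the smooth maps of the underlying real spaces as morphisms. Take pointwise sums and $DX=X\times X$. With $f'$ the real differential and $\mathrm i^2=-1$, set
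\[
Df(x,u)=\big(f(x),\ -\mathrm i\,f'(x)(\mathrm iu)\big).
\]
This is the usual tangent functor conjugated by $(x,u)\mapsto(x,\mathrm iu)$. So it is a functor, and it is additive on hom-sets. Complex linear maps are linear for it, which gives (D-proj). A direct computation gives
\[
D^2f((x,u),(v,w))=\Big(\big(f(x),\mathrm df(x,u)\big),\ \big(\mathrm df(x,v),\ f'(x)(w)-f''(x)(\mathrm iu,\mathrm iv)\big)\Big).
\]
Since $\mathrm df(x,u)$ is additive in $u$ and $f''(x)$ is symmetric, the substitutions $\pi_0$, $\iota$, $\theta$ and $\mathsf c$ are natural.

The naturality of $\mathsf l$ would require $f'(x)(w)=\mathrm df(x,w)$. When $f$ is complex conjugation, the left side is $\bar w$ and the right side is $-\bar w$. We conclude by Theorem~\ref{thm:main}(1).
\end{proof}

\subsection{Sums cannot be made total}

A full embedding reflects summability, so the hypothesis of Theorem~\ref{thm:main}(4) is necessary. In fact even faithfulness can be impossible.

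\begin{proposition}
The CCDC of coherence spaces, with the multiset exponential, admits no faithful structure preserving functor to a CDC.
\end{proposition}

\begin{proof}
In this model~\cite{Ehr23}, the web of $S1$ consists of two incoherent points, and the web of $1\with1$ consists of two coherent points. Call them $0$ and $1$ in both cases. Let $k=\langle\pi_0,\pi_1\rangle:S1\to1\with1$, and let $f=\{([0,1],*)\}$ be the Kleisli morphism $1\with1\to1$ which multiplies its arguments.

Then $f\ne0$. But $f\circ k=0$, because $[0,1]$ is not in the web of $!S1$. A structure preserving functor $G$ to a CDC makes $k$ invertible, so $Gf=G0$.
\end{proof}

\subsection{The exponential cannot be made free}

A model is \emph{Lafont} if $\der:{!M}\to M$ exhibits $!M$ as the cofree cocommutative comonoid on $M$, for every $M$. Such models satisfy an identity which the axioms of a CCDC do not imply.

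\begin{lemma}\label{lem:lafont}
Let $\cL$ be a representable Lafont $\two$-model, and assume that $\id_X+\id_X=0$ in $\cL_!$. Then every $f\in\cL_!(X,X)$ satisfies
\[
\mathrm{dd}f\circ((0,\id),(\id,0))=0 .
\]
\end{lemma}

\begin{proof}
Let $A$ be a cocommutative comonoid. For $y\in\cL(A,X)$, let $y^\sharp:A\to{!X}$ be the comonoid morphism such that $\der\,y^\sharp=y$. Put $f(y)=f\,y^\sharp$. This operation commutes with precomposition by comonoid morphisms. Note that $y+y=(\der+\der)\,y^\sharp=0$.

By representability, a morphism $Z\otimes I^{\otimes k}\to M$ is a summable family of $2^k$ morphisms $Z\to M$. Let $Q$ be a commutative monoid with zero which has $2^k$ nonzero elements. Index by these elements the canonical summable family $e_q:1\to I^{\otimes k}$. We obtain a cocommutative comonoid $I_Q$ on $I^{\otimes k}$. Its comultiplication is $e_q\mapsto\sum_{q'q''=q}e_{q'}\otimes e_{q''}$, and its counit sends $e_1$ to the identity and the other $e_q$ to $0$.

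A morphism $\rho:Q\to Q'$ of such monoids gives a comonoid morphism $I_{Q'}\to I_Q$, defined by $e_{q'}\mapsto\sum_{\rho(q)=q'}e_q$. Write the elements of $\cL(A\otimes I_Q,X)$ as formal sums $\sum_qq\,y_q$. Then $f$ acts on these formal sums, and this action commutes with the replacement of $q$ by $\rho(q)$.

For $Q=R_1$ the action is that of $Df$, as in~\cite{Ehr23}. Indeed the transpose ${!SX}\otimes I\to{!X}$ of $\partial$ is a comonoid morphism by ($\partial$-$\with$). By ($\partial$-chain) its composite with $\der$ is $\ev\,(\der\otimes I)$, so it equals $(\ev\,(\der\otimes I))^\sharp$. Iterating, the action for $Q=R_2$ is that of $D^2f$.

Now take $A={!X}$, $x=\der$, and $Q=\{s^it^j\mid0\le i,j\le3\}\cup\{0\}$ with $s^4=t^4=0$. The pair $(x,x)$ is summable, so we can write
\[
f(sx+tx)=\sum_{i,j}s^it^jf_{ij}.
\]
Exchanging $s$ and $t$ shows that $f_{20}=f_{02}$. The two replacements $(s,t)\mapsto(t,t)$ and $(s,t)\mapsto(0,0)$ both send $sx+tx$ to $0$. Comparing the coefficients of $t^2$ in the results gives $f_{20}+f_{11}+f_{02}=0$. Since $f_{20}+f_{20}=0$, we get $f_{11}=0$.

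Finally, send $s$ and $t$ to the two generators of $R_2$. This identifies $f_{11}$ with $\mathrm{dd}f\circ((0,\id),(\id,0))$.
\end{proof}

\begin{theorem}
There is a small CDC which admits no faithful structure preserving functor to the Kleisli category of a representable Lafont $\two$-model.
\end{theorem}

\begin{proof}
Apply the Fa\`a di Bruno construction (\cite{CS11}, \cite[\S3]{GL21}) to the category of the spaces $\mathbb F_2^n$ and arbitrary functions. This gives a CDC whose morphisms $X\to Z$ are the sequences of functions $f^{(k)}:X\times X^k\to Z$ which are symmetric and multilinear in their last $k$ arguments. Sums are computed termwise, $f\mapsto f^{(0)}$ is a functor, and
\[
(\mathrm{dd}f)^{(0)}((x,u),(v,w))=f^{(2)}(x;u,v)+f^{(1)}(x;w).
\]
On $X=\mathbb F_2$ we have $\id+\id=0$. Take $f^{(2)}(x;u,v)=uv$, and $f^{(k)}=0$ for $k\ne2$. The term of order $0$ of $\mathrm{dd}f\circ((0,\id),(\id,0))$ is the function $x\mapsto x^2$, so this morphism is nonzero. By Lemma~\ref{lem:lafont}, any structure preserving functor to such a Kleisli category sends it to $0$.
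\end{proof}

\section*{Conclusion}

The axioms of a CCDC describe exactly the part of coherent differentiation in LL which concerns products, partial sums and derivatives. An equation or a summability statement in this language, possibly with multilinear constants, holds in all CCDCs as soon as it holds in all classical representable models satisfying the axioms of~\cite{Ehr23} and the lift diagram. The same correspondence holds for Taylor expansion and for the other countable monoids of degrees.

Our proof uses the strong associativity of partial sums, so it does not cover the more liberal sums of~\cite{TW26}. It also says nothing about fixpoint operators. Lemma~\ref{lem:lafont} gives one obstruction to embedding a CCDC into a Lafont model, and we do not know a complete set of obstructions.

\end{document}
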